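# The Kreisel–Putnam Logic: Team Semantics and Computational Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inquisitive logic and modal dependence logics are not closed under uniform substitution. In the presence of implication, their deduction systems are built on an intermediate logic that is closed under it, the Kreisel–Putnam logic $\mathbf{KP}$. This logic has been known to be decidable since 1970. We give it a team semantics and prove that it is complete for co-nondeterministic doubly exponential time. The lower bound holds for every extension of $\mathbf{KP}$ with the disjunction property. We also determine the complexity of Maksimova's logic $\mathbf{ND}$, the least intermediate logic whose negative variant is inquisitive logic.

**Keywords:** dependence logic, team semantics, inquisitive logic, intermediate logics, computational complexity

---

*Team semantics* evaluates formulas on sets of assignments or of possible worlds. It underlies Väänänen's dependence logic [17], its modal version [18], and inquisitive logic $\mathbf{InqL}$ [6]. These logics are not closed under uniform substitution: $\neg\neg p\to p$ is valid, but it fails when $p$ is replaced by $p\vee\neg p$. One way to understand such a logic is to regard it as an ordinary intermediate logic whose valuations have been restricted. Ciardelli and Roelofsen [6] obtained $\mathbf{InqL}$ by adding the double negation law for variables to the Kreisel–Putnam logic
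$$\mathbf{KP}=\mathbf{IPC}+(\neg p\to q\vee r)\to(\neg p\to q)\vee(\neg p\to r).$$
Yang [20] extended this view to modal dependence logics. Her systems for the logics with implication combine $\mathbf{KP}$ with the intuitionistic modal logic $\mathbf{IK}$, and she interprets team semantics as Kripke semantics over powerset models.

In this paper we ask how complex the substitution-closed logics behind team semantics are. The candidates are known. An intermediate logic yields $\mathbf{InqL}$ when its variables are negated if and only if it lies between Maksimova's logic $\mathbf{ND}$ and Medvedev's logic $\mathbf{ML}$ [4]. The top of this interval was recently proved undecidable by Almeida and Knudstorp [1] and by Pawlowski [14]. Its best known member is $\mathbf{KP}$, which was introduced in 1957 to show that a proper extension of $\mathbf{IPC}$ can have the disjunction property [12]. Gabbay [7] proved that $\mathbf{KP}$ has the finite model property and is decidable. To our knowledge its complexity has remained open since then. The best lower bound we know of is PSPACE-hardness, which Chagrov proved for all intermediate logics with the disjunction property (see [3, Chapter 18]).

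We prove that **$\mathbf{KP}$ is coN2EXPTIME-complete**. We also prove that $\mathbf{ND}$ is complete for AEXP(poly), that is, alternating exponential time with polynomially many alternations. The resulting picture is the following.

| Logic | Complexity | Reference |
|---|---|---|
| $\mathbf{IPC}$ | PSPACE-complete | [16] |
| $\mathbf{InqL}$ | in PSPACE | Proposition 1.2 |
| $\mathbf{ND}$ | AEXP(poly)-complete | Theorem 3.5 |
| $\mathbf{KP}$ | coN2EXPTIME-complete | Theorem 3.1 |
| $\mathbf{ML}$ | undecidable | [1, 14] |

Each of our lower bounds holds for every set of formulas between the logic in question and $\mathbf{ML}$. It follows, without any complexity-theoretic assumption, that $\mathbf{KP}$ is strictly harder than $\mathbf{IPC}$, than $\mathbf{InqL}$, and than each of its own finite-variable fragments.

The proofs reverse the direction of [20] and interpret intermediate logics in team semantics. For the upper bound, we show that $\mathbf{KP}$ is the logic of teams that shrink along a tree. For the lower bound, we use that a prime theory of $\mathbf{KP}$ contains a copy of a powerset frame, on which a variable can express any downward closed property of teams. Dependence atoms then let us treat teams as binary numerals of exponential length.

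Several ingredients come from earlier work. That a prime theory of $\mathbf{KP}$ stays prime when a negated formula is added goes back to Gabbay [7]. The saturation property of $\mathbf{ND}$, and its link with team semantics, are due to Maksimova [13] and Ciardelli [4]. Tilings are encoded in powerset frames in [1, 14], for the purpose of undecidability. Our simulation of function quantifiers by implications follows ideas of [19] and [10].

Section 1 fixes notation. Section 2 develops team semantics for $\mathbf{KP}$ and $\mathbf{ND}$. Section 3 proves the complexity bounds and gives applications, including some to the logics of [20]. Section 4 concludes.

## 1 Preliminaries

Formulas are built from variables and $\bot$ by $\wedge$, $\vee$ and $\to$. We put $\neg\phi:=\phi\to\bot$ and $\top:=\neg\bot$, and write $|\phi|$ for the length of $\phi$. An *intermediate logic* is a consistent set of formulas that contains $\mathbf{IPC}$ and is closed under Modus Ponens and uniform substitution. The logic $\mathbf{ND}$ extends $\mathbf{IPC}$ by the axioms
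$$\Big(\neg p\to\bigvee_{i=1}^k\neg q_i\Big)\to\bigvee_{i=1}^k(\neg p\to\neg q_i)\qquad(k\geq 1).$$

A *frame* is a partial order $(W,\geq)$. As in [20], $w\geq u$ means that $u$ is accessible from $w$. Thus valuations are downward closed, and $w\Vdash\phi\to\psi$ iff every $u\leq w$ that forces $\phi$ forces $\psi$. Minimal points are called *endpoints*, and $E_w$ is the set of endpoints accessible from $w$. In a finite model, $w\Vdash\neg\phi$ iff no member of $E_w$ forces $\phi$.

The *powerset frame* over a finite nonempty set consists of its nonempty subsets, ordered by $\supseteq$. Medvedev's logic $\mathbf{ML}$ is the set of formulas valid on all powerset frames. We have $\mathbf{ND}\subseteq\mathbf{KP}\subseteq\mathbf{ML}$.

Let $N$ be a finite set of variables. The members of $2^N$ are called *assignments*, and the subsets of $2^N$ are called *teams*.

**Definition 1.1.** For formulas in the variables $N$, satisfaction on a team $X$ is defined by:

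- $X\models p$ iff $v(p)=1$ for all $v\in X$;
- $X\models\bot$ iff $X=\emptyset$;
- $X\models\phi\wedge\psi$ iff $X\models\phi$ and $X\models\psi$;
- $X\models\phi\vee\psi$ iff $X\models\phi$ or $X\models\psi$;
- $X\models\phi\to\psi$ iff every $Y\subseteq X$ that satisfies $\phi$ satisfies $\psi$.

$\mathbf{InqL}$ is the set of formulas satisfied by all teams. A formula is called *inquisitive* if it is built from negated formulas and $\bot$ by $\wedge$, $\vee$ and $\to$.

Satisfaction is preserved under passing to subteams, and the empty team satisfies every formula. A team satisfies $\neg\alpha$ iff all of its members make $\alpha$ classically false. Hence
$$X\models\neg\alpha\to\phi\iff\{v\in X\mid \alpha\text{ is false under }v\}\models\phi.\tag{1}$$
In the powerset frame over $2^N$, the *standard valuation* makes $p\in N$ true at $X$ iff $X\models p$. Under this valuation, forcing and team satisfaction agree on nonempty teams for all formulas in the variables $N$ (cf. [20, Section 3.1]).

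We need two families of inquisitive formulas. Put $?\alpha:=\neg\alpha\vee\neg\neg\alpha$. For a list $\vec\alpha$, let $?\vec\alpha$ be the conjunction of the formulas $?\alpha_i$. The *dependence atom* is
$$\mathrm{dep}(\vec\alpha;\beta):=\ ?\vec\alpha\to\ ?\beta .$$
A team satisfies $?\alpha$ iff the classical truth value of $\alpha$ is constant on it. It satisfies $\mathrm{dep}(\vec\alpha;\beta)$ iff, on that team, the value of $\beta$ is a function of the values of $\vec\alpha$.

For a list of distinct variables, define
$$\mathrm{gap}():=\bot,\qquad \mathrm{gap}(r,\vec r):=(\neg r\to\mathrm{gap}(\vec r))\vee(\neg\neg r\to\mathrm{gap}(\vec r)).$$
By (1) and induction,
$$X\not\models\mathrm{gap}(\vec r)\iff\text{every choice of truth values for }\vec r\text{ occurs in }X.\tag{2}$$
The formula $\mathrm{gap}(\vec r)$ is exponentially long, but it has only linearly many distinct subformulas.

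We use polynomial-time many-one reductions. N2EXPTIME is nondeterministic time $2^{2^{n^{O(1)}}}$. AEXP(poly) is alternating time $2^{n^{O(1)}}$ with $n^{O(1)}$ alternations, and it is closed under complement. We have
$$\mathrm{PSPACE}\subseteq\mathrm{AEXP(poly)}\subseteq\mathrm{EXPSPACE}\subseteq\mathrm{coN2EXPTIME},\qquad \mathrm{PSPACE}\neq\mathrm{EXPSPACE}.$$

For comparison with our results, we record a consequence of known facts on coherence [5] and model checking [8].

**Proposition 1.2.** $\mathbf{InqL}$ *is in PSPACE.*

*Proof.* By induction on $\phi$, a team that refutes $\phi$ has a refuting subteam with at most $|\phi|$ members. For a disjunction, take the union of the two subteams. For $\phi\to\psi$, take a subteam that satisfies $\phi$ and refutes $\psi$, and shrink it by the hypothesis for $\psi$. The other cases are immediate. On teams of this size, the clauses of Definition 1.1 can be evaluated recursively in polynomial space. ∎

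In a logic closed under substitution, repeated subformulas can be abbreviated in the usual way.

**Lemma 1.3.** *From the graph of distinct subformulas of $\phi$ one can compute in polynomial time a formula $\phi^\flat$ such that $\phi\in\mathsf L\iff\phi^\flat\in\mathsf L$ for every intermediate logic $\mathsf L$.*

*Proof.* Take a new variable $z_\psi$ for each subformula $\psi$. Let $D$ be the conjunction of the formulas $z_\psi\leftrightarrow\psi$ for atomic $\psi$ and $z_\psi\leftrightarrow(z_{\psi_1}\circ z_{\psi_2})$ for $\psi=\psi_1\circ\psi_2$. Put $\phi^\flat:=D\to z_\phi$. Since $D\to(z_\phi\leftrightarrow\phi)$ is in $\mathbf{IPC}$, $\phi\in\mathsf L$ implies $\phi^\flat\in\mathsf L$. For the converse, substitute $\psi$ for each $z_\psi$. ∎

## 2 Interpreting intermediate logics in team semantics

In this section we attach a team to every prime theory. We then use these teams to characterize the non-theorems of $\mathbf{KP}$ and of $\mathbf{ND}$.

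### 2.1 The team of a prime theory

A *theory* is a set of formulas that contains $\mathbf{IPC}$ and is closed under Modus Ponens. It is *prime* if it omits $\bot$ and contains a disjunct of each of its disjunctions. We use two standard facts (see [3]). First, a theory that omits $\psi\to\chi$ has a prime extension that contains $\psi$ and omits $\chi$. Second, by Glivenko's theorem, every classical tautology of the form $\psi\to\neg\chi$ is in $\mathbf{IPC}$.

Fix a finite set $N$ of variables. Theories may contain formulas in other variables too. For $v\in2^N$, let $\pi_v$ be the conjunction of the literals over $N$ that are true under $v$. For a team $X$ and a prime theory $x$, put
$$\theta_X:=\neg\bigvee_{v\notin X}\pi_v,\qquad T(x):=\{v\in2^N\mid\neg\pi_v\notin x\}.$$
We call $T(x)$ the *team of $x$*. Clearly $x\subseteq y$ implies $T(x)\supseteq T(y)$.

**Lemma 2.1.** *Let $x$ be a prime theory and $\alpha$ a formula in the variables $N$.*

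*(a) $\neg\alpha\in x$ iff $T(x)\models\neg\alpha$.*

*(b) $T(x)\neq\emptyset$, and $\theta_X\in x$ iff $T(x)\subseteq X$. If $\alpha\in x$, then $\alpha$ is true under every $v\in T(x)$.*

*(c) If $v\in X\cap T(x)$, then $\theta_X\to\neg\pi_v\notin x$.*

*Proof.* By Glivenko's theorem, $\neg\alpha$ is equivalent in $\mathbf{IPC}$ to the conjunction of the formulas $\neg\pi_v$ such that $\alpha$ is true under $v$. This gives (a). Item (b) is (a) applied to $\neg\top$, $\theta_X$ and $\neg\neg\alpha$. For (c), note that $\pi_v\to\theta_X$ is in $\mathbf{IPC}$, so $\theta_X\to\neg\pi_v$ implies $\neg\pi_v$. ∎

The next lemma is essentially contained in [4, 13].

**Lemma 2.2.** *Let $x$ be a prime theory containing $\mathbf{ND}$.*

*(a) Every nonempty $X\subseteq T(x)$ is the team of a prime theory $y\supseteq x$.*

*(b) For every inquisitive formula $\phi$ in the variables $N$, $\phi\in x$ iff $T(x)\models\phi$.*

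*Proof.* (a) The formula $\theta_X\to\bigvee_{v\in X}\neg\pi_v$ is not in $x$. Otherwise an axiom of $\mathbf{ND}$ and primeness would contradict Lemma 2.1(c). So some prime $y\supseteq x$ contains $\theta_X$ and omits $\neg\pi_v$ for all $v\in X$. Then $T(y)=X$.

(b) We use induction on $\phi$, for all $x$ at once. Negated formulas and $\bot$ are covered by Lemma 2.1, and the cases of $\wedge$ and $\vee$ are immediate. Now $\psi\to\chi\notin x$ iff some prime $y\supseteq x$ contains $\psi$ and omits $\chi$. By (a) and the induction hypothesis, this holds iff some nonempty subteam of $T(x)$ satisfies $\psi$ and refutes $\chi$. ∎

In $\mathbf{KP}$, the theory $y$ in item (a) can be chosen canonically. For a prime theory $x$ and a nonempty $X\subseteq T(x)$, define the *restriction*
$$x|X:=\{\phi\mid\theta_X\to\phi\in x\}.$$
It is a theory containing $x$ and $\theta_X$. We have $x|T(x)=x$, and $x|X\subseteq x|Y$ whenever $\emptyset\neq Y\subseteq X$.

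**Lemma 2.3.** *Let $x$ be a prime theory containing $\mathbf{KP}$, and let $\emptyset\ne X\subseteq T(x)$.*

*(a) $x|X$ is prime, and $T(x|X)=X$.*

*(b) Let $\alpha$ be a formula in the variables $N$, and suppose that $Y=\{v\in X\mid\alpha\text{ is false under }v\}$ is nonempty. If $\phi\in x|Y$, then $\neg\alpha\to\phi\in x|X$.*

*Proof.* (a) By Lemma 2.1(c), $x|X$ omits $\neg\pi_v$ for all $v\in X$, and so it omits $\bot$. Since $\theta_X$ is a negation, the axiom of $\mathbf{KP}$ and the primeness of $x$ make $x|X$ prime. It contains $\theta_X$, so its team is exactly $X$.

(b) By Glivenko's theorem, $\theta_X\wedge\neg\alpha\to\theta_Y$ is in $\mathbf{IPC}$. ∎

### 2.2 A team semantics for KP

We now define frames in which a team carries a second coordinate, which ranges over a tree.

**Definition 2.4.** A *team tree* is a finite rooted tree with a nonempty team $X_s$ at each node $s$, such that $X_t\subseteq X_s$ whenever $t$ is a child of $s$. The points of its *frame* are the pairs $(s,X)$ with $\emptyset\neq X\subseteq X_s$, together with the assignments in the team of the root. The order is given by:

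- $(s,X)\geq(t,Y)$ iff $t$ is $s$ or a descendant of $s$, and $X\supseteq Y$;
- $(s,X)\geq v$ iff $v\in X$;
- the assignments are endpoints.

Thus $E_{(s,X)}=X$.

For the rest of Section 2, fix a formula $\phi$. Let $N$ be its set of variables, $\Sigma$ its set of subformulas, $n=|N|$ and $m=|\Sigma|$. A *type* is a set $\Gamma\subseteq\Sigma$ that omits $\bot$ and satisfies, for the formulas of $\Sigma$:

- $\psi\wedge\chi\in\Gamma$ iff $\psi\in\Gamma$ and $\chi\in\Gamma$;
- $\psi\vee\chi\in\Gamma$ iff $\psi\in\Gamma$ or $\chi\in\Gamma$;
- if $\psi\in\Gamma$, then $\psi\to\chi\in\Gamma$ iff $\chi\in\Gamma$.

An implication $\psi\to\chi\in\Sigma$ is *open* in $\Gamma$ if neither it nor $\psi$ belongs to $\Gamma$. A type *refutes* $\psi\to\chi$ if it contains $\psi$ and omits $\chi$. The members of $\Sigma$ that are classically true under $v$ form a type $\Gamma_v$, in which no implication is open.

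**Lemma 2.5.** *Let the points of a frame be labelled by types $\ell(w)$, so that $w\geq u$ implies $\ell(w)\subseteq\ell(u)$. Suppose that each implication open in $\ell(w)$ is refuted by $\ell(u)$ for some $u\leq w$. Make $p$ true at $w$ iff $p\in\ell(w)$. Then $w\Vdash\psi$ iff $\psi\in\ell(w)$, for all $\psi\in\Sigma$.*

*Proof.* We use induction on $\psi$, and only implications need comment. An implication in $\ell(w)$ belongs to $\ell(u)$ for all $u\leq w$, so none of these types refutes it. An implication outside $\ell(w)$ is either open in $\ell(w)$ or refuted by $\ell(w)$ itself. ∎

**Definition 2.6.** A *table* $\lambda$ consists of a nonempty team $X_\lambda$ and a type $\lambda(X)$ for every nonempty $X\subseteq X_\lambda$, such that
$$\lambda(X)\subseteq\lambda(Y)\subseteq\Gamma_v\quad\text{whenever }v\in Y\subseteq X\subseteq X_\lambda .$$
A *defect* of $\lambda$ is a pair $(X,\psi\to\chi)$ such that $\psi\to\chi$ is open in $\lambda(X)$. A table $\kappa$ *repairs* this defect if

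- $X_\kappa\subseteq X$,
- $\lambda(Y)\subseteq\kappa(Y)$ for all nonempty $Y\subseteq X_\kappa$, and
- $\kappa(X_\kappa)$ refutes $\psi\to\chi$.

A *certificate* for $\phi$ is a rooted tree of tables in which each node has one child for each of its defects, the child repairs that defect, and the root $\lambda$ satisfies $\phi\notin\lambda(X_\lambda)$.

If $\kappa$ repairs $(X,\psi\to\chi)$, then $\lambda(X_\lambda)\subseteq\lambda(X)\subsetneq\kappa(X_\kappa)$, because $\psi\notin\lambda(X)$. Therefore
$$\text{a certificate has height at most }m\text{ and branching at most }m\,2^{2^n}.\tag{3}$$

Let $\mathrm{Split}(\phi)$ be the finite set of formulas
$$(\theta_X\to\psi\vee\chi)\to(\theta_X\to\psi)\vee(\theta_X\to\chi)\qquad(X\subseteq2^N,\ \psi\vee\chi\in\Sigma).$$

**Theorem 2.7 (Completeness).** *The following are equivalent.*

*(a) $\phi\in\mathbf{KP}$.*

*(b) $\phi$ is valid on the frame of every team tree.*

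*(c) There is no certificate for $\phi$.*

*(d) $\bigwedge\mathrm{Split}(\phi)\to\phi$ is in $\mathbf{IPC}$.*

*Proof.* (a)⇒(b). We check the axiom of $\mathbf{KP}$ under an arbitrary valuation. At endpoints it holds because it is a classical tautology. Suppose that $(s,X)\Vdash\neg p\to q\vee r$, and let $Y$ be the set of endpoints in $X$ at which $p$ is false. A point accessible from $(s,X)$ forces $\neg p$ iff all its endpoints lie in $Y$.

If $Y=\emptyset$, there is no such point, and so $(s,X)\Vdash\neg p\to q$. Otherwise $(s,Y)$ is such a point, and all the others are accessible from it. It forces $q$ or $r$. Accordingly, $(s,X)$ forces $\neg p\to q$ or $\neg p\to r$.

(b)⇒(c). Suppose there is a certificate, with table $\lambda_s$ at node $s$. By (3) it is finite, and the teams $X_{\lambda_s}$ form a team tree. Label $(s,X)$ by $\lambda_s(X)$, and label $v$ by $\Gamma_v$.

If $(s,X)\geq(t,Y)$, then $\lambda_s(X)\subseteq\lambda_s(Y)\subseteq\lambda_t(Y)$, where the second inclusion is obtained along the path from $s$ to $t$. If $v\in X$, then $\lambda_s(X)\subseteq\Gamma_v$. An implication open in $\lambda_s(X)$ is refuted at the point $(t,X_{\lambda_t})\leq(s,X)$, where $t$ is the child that repairs this defect. So Lemma 2.5 applies, and $\phi$ fails in the resulting model.

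(c)⇒(d). For a prime theory $x\supseteq\mathrm{Split}(\phi)$, define $\lambda_x$ by
$$X_{\lambda_x}:=T(x),\qquad\lambda_x(X):=(x|X)\cap\Sigma .$$
If $\psi\in\lambda_x(X)$ and $v\in X$, then $\theta_X\to\psi$ is true under $v$ by Lemma 2.1(b), and hence so is $\psi$. Thus $\lambda_x(X)\subseteq\Gamma_v$, and in particular $\bot\notin\lambda_x(X)$. The conditions on types for $\wedge$ and $\to$ hold because $x|X$ is a theory. The condition for $\vee$ follows from $\mathrm{Split}(\phi)$ and the primeness of $x$. Since restrictions grow as the team shrinks, $\lambda_x$ is a table.

Let $(X,\psi\to\chi)$ be a defect of $\lambda_x$. Choose a prime $y\supseteq x|X$ that contains $\psi$ and omits $\chi$. Then $y\supseteq\mathrm{Split}(\phi)$, and $T(y)\subseteq X$ because $\theta_X\in y$. For nonempty $Y\subseteq T(y)$ we have $x|Y\subseteq y|Y$, and also $y|T(y)=y$. Hence $\lambda_y$ repairs the defect.

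If (d) fails, some prime $x\supseteq\mathrm{Split}(\phi)$ omits $\phi$. Starting from $\lambda_x$ and repairing all defects in this way, we obtain a certificate.

(d)⇒(a). Every member of $\mathrm{Split}(\phi)$ is an instance of the axiom of $\mathbf{KP}$. ∎

### 2.3 A team semantics for ND

For $\mathbf{ND}$, single types can take the place of tables. Call a pair $(\Gamma,X)$ *admissible* if $\Gamma$ is a type, $X$ is a nonempty team, and $\Gamma\subseteq\Gamma_v$ for all $v\in X$.

**Definition 2.8.** An admissible pair $(\Gamma,X)$ is

- *supported* if, for each implication open in $\Gamma$, there is a good pair $(\Delta,Y)$ such that $\Delta\supseteq\Gamma$, $Y\subseteq X$ and $\Delta$ refutes the implication;
- *good* if it is supported and, for each nonempty $Y\subseteq X$, either $(\Gamma,Y)$ is supported or $(\Delta,Y)$ is good for some type $\Delta\supsetneq\Gamma$.

Both clauses refer to goodness only for types strictly larger than $\Gamma$. The definition is therefore a recursion of depth at most $m+1$.

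**Theorem 2.9 (Completeness).** $\phi\notin\mathbf{ND}$ *iff there is a good pair $(\Gamma,X)$ with $\phi\notin\Gamma$.*

*Proof.* "⟹": It suffices to show that $(x\cap\Sigma,T(x))$ is good for every prime $x\supseteq\mathbf{ND}$. We use induction on the size of $\Sigma\setminus x$. Put $\Gamma=x\cap\Sigma$. The pair is admissible by Lemma 2.1(b). An implication open in $\Gamma$ is refuted by the type of some prime extension of $x$. This type is strictly larger than $\Gamma$, so the pair is supported by the induction hypothesis.

Given a nonempty $Y\subseteq T(x)$, take a prime $y\supseteq x$ with $T(y)=Y$, by Lemma 2.2(a). If $y\cap\Sigma\supsetneq\Gamma$, then $(y\cap\Sigma,Y)$ is good by the induction hypothesis. Otherwise $y\cap\Sigma=\Gamma$, and $(\Gamma,Y)$ is supported by the preceding argument applied to $y$.

"⟸": Form a frame from all good pairs and all assignments, the latter being endpoints. Put $(\Gamma,X)\geq(\Delta,Y)$ iff $\Gamma\subseteq\Delta$ and $X\supseteq Y$, and put $(\Gamma,X)\geq v$ iff $v\in X$. Label $(\Gamma,X)$ by $\Gamma$ and $v$ by $\Gamma_v$. By Lemma 2.5, $\phi$ fails on this frame. It remains to show that the frame validates $\mathbf{ND}$.

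Let $w=(\Gamma,X)$ and $\emptyset\ne Y\subseteq X$. If $(\Gamma,Y)$ is supported, then it is good, because it inherits the condition on subteams from $w$. So both alternatives in Definition 2.8 give a point $u\leq w$ with $E_u=Y$.

Now suppose that $w\Vdash\neg p\to\bigvee_i\neg q_i$ under some valuation. Let $Y$ be the set of endpoints of $w$ at which $p$ is false. If $Y=\emptyset$, then $w\Vdash\neg p\to\neg q_1$. Otherwise take $u\le w$ with $E_u=Y$. It forces $\neg p$, and hence some $\neg q_i$. So $q_i$ is false throughout $Y$, and therefore $w\Vdash\neg p\to\neg q_i$. At endpoints the axioms hold classically. ∎

## 3 Complexity

### 3.1 KP

The following is the main result of the paper.

**Theorem 3.1.** $\mathbf{KP}$ *is coN2EXPTIME-complete. Every set of formulas $\mathsf L$ with $\mathbf{KP}\subseteq\mathsf L\subseteq\mathbf{ML}$ is coN2EXPTIME-hard.*

*Proof of the upper bound.* By Theorem 2.7, $\phi\notin\mathbf{KP}$ iff $\phi$ has a certificate. By (3), a certificate has at most $(m2^{2^n}+1)^m$ nodes, and each table lists at most $2^{2^n}$ types. Its size is thus $2^{2^{O(|\phi|)}}$. It can be guessed, and then checked in time polynomial in this bound. ∎

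For the lower bound we use a standard tiling problem ([2, Theorem 6.1.2]; see [11] for this form). Put $u_0=(1,0)$ and $u_1=(0,1)$. There are a finite set $C$ of colours and relations $H_0,H_1\subseteq C\times C$ for which the following problem is N2EXPTIME-complete.

> Given $c_0\dots c_{n-1}\in C^n$ with $n\geq1$, and with $M=2^{2^n}$, is there a *tiling*, that is, a map $\tau:\mathbb Z_M\times\mathbb Z_M\to C$ such that $(\tau(z),\tau(z+u_j))\in H_j$ for all $z$ and $j\in\{0,1\}$, and $\tau(l,0)=c_l$ for all $l<n$?

Fix an input. We represent each cell of the torus by teams.

An *address* is a pair $a=(d,k)$ with $d\in\{0,1\}$ and $k<2^n$. We identify a cell $z=(z_0,z_1)$ with the function that sends $(d,k)$ to the $k$-th binary digit of $z_d$, where digit $0$ is the least significant. Every function from addresses to $\{0,1\}$ arises from exactly one cell.

The *carry position* of $z_d$ is the least $i$ with $z(d,i)=0$, or $2^n-1$ if there is no such $i$. If $i$ is the carry position of $z_d$, then $z+u_d$ is obtained from $z$ by changing the digits at the addresses $(d,k)$ with $k\leq i$. A *move* is a pair $\mu=(e,i)$ with $e\in\{0,1\}$ and $i<2^n$.

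Let $N$ consist of the following $2n+4$ variables:

- a variable $s$, called the *side*;
- variables $\vec\mu=(e,\vec i)$, holding a move in binary;
- variables $\vec a=(d,\vec k)$, holding an address in binary;
- a variable $b$, holding a digit.

We write an assignment as a quadruple $(s,\mu,a,b)$. The *codes* of a cell $z$ are the teams
$$X(s,\mu,z):=\{(s,\mu,a,z(a))\mid a\text{ is an address}\}.$$

The following conditions on a single assignment are expressed by classical formulas of polynomial size.

- $\mathrm{flip}$ says that $d=e$ and $k\leq i$.
- $\mathrm{fit}$ says that if $d=e$, then $k<i$ implies $b=1$, and $k=i<2^n-1$ implies $b=0$.
- $\mathrm{dir}_j$ says that $e=j$.
- $\mathrm{init}_l$, for $l<n$, says that the assignment belongs to $X(0,(0,0),(l,0))$.

With $\oplus$ denoting exclusive or, put
$$\mathrm{step}_j:=\neg\neg\mathrm{dir}_j\ \wedge\ ?\vec i\ \wedge\ \neg\neg(s\vee\mathrm{fit})\ \wedge\ \mathrm{dep}\big(\vec a;\ b\oplus(s\wedge\mathrm{flip})\big).$$

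**Lemma 3.2.** *Let $Y=X(0,\mu,z)\cup X(1,\mu',z')$.*

*(a) $Y\not\models\mathrm{gap}(s,\vec a)$.*

*(b) $Y\models\mathrm{dep}(\vec a;b)$ iff $z=z'$.*

*(c) $Y\models\mathrm{step}_j$ iff $z'=z+u_j$ and $\mu=\mu'=(j,i)$, where $i$ is the carry position of $z_j$.*

*Proof.* Each address occurs in $Y$ exactly once on each side. This gives (a), by (2), and also (b).

For (c), the first two conjuncts of $\mathrm{step}_j$ say that $\mu=\mu'=(j,i)$ for some $i$. Given this, the third says that all members of $X(0,\mu,z)$ satisfy $\mathrm{fit}$, which means that $i$ is the carry position of $z_j$. The fourth says that $z$ and $z'$ differ exactly at the addresses $(j,k)$ with $k\leq i$. ∎

Take further variables $t_c$ for $c\in C$, outside $N$, and put
$$\mathrm{col}_{c,c'}:=(\neg s\to t_c)\wedge(\neg\neg s\to t_{c'}).$$
Let $\eta$ be the conjunction of the following formulas:

- **(T1)** $\ ?s\wedge\ ?\vec\mu\wedge\mathrm{dep}(\vec a;b)\to\bigvee_{c\in C}t_c$;
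- **(T2)** $\ \mathrm{col}_{c,c'}\wedge\mathrm{dep}(\vec a;b)\to\mathrm{gap}(s,\vec a)$, for $c\neq c'$;
- **(T3)** $\ \mathrm{col}_{c,c'}\wedge\mathrm{step}_j\to\mathrm{gap}(s,\vec a)$, for $j\in\{0,1\}$ and $(c,c')\notin H_j$;
- **(T4)** $\ \neg\neg\mathrm{init}_l\to t_{c_l}$, for $l<n$.

Finally, put
$$\Phi:=\eta\to\mathrm{gap}(s,\vec\mu,\vec a,b).$$

**Lemma 3.3.** *If there is a tiling, then $\Phi\notin\mathbf{ML}$.*

*Proof.* Let $\tau$ be a tiling. Take the powerset frame over $2^N$, with the standard valuation on $N$. Make $t_c$ true at $Y$ iff $Y$ is contained in a code of a cell $z$ with $\tau(z)=c$. This valuation is downward closed. By (2), the point $2^N$ refutes the consequent of $\Phi$. We show that $\eta$ holds everywhere.

A team that satisfies the antecedent of (T1) has a constant side and a constant move, and it is the graph of a partial function from addresses to digits. It is therefore contained in a code, and (T1) holds. A team that satisfies $\neg\neg\mathrm{init}_l$ is contained in a code of $(l,0)$, so (T4) holds.

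Suppose that $Y$ forces $\mathrm{col}_{c,c'}$ and refutes $\mathrm{gap}(s,\vec a)$. Let $Y_0$ and $Y_1$ be the parts of $Y$ on sides $0$ and $1$. By (2), every address occurs in each of them. Since $Y_0$ forces $t_c$, it is contained in a code of a cell of colour $c$. As it contains every address, it equals that code. The same holds for $Y_1$ and $c'$. Thus
$$Y=X(0,\mu,z)\cup X(1,\mu',z')\quad\text{with }\tau(z)=c\text{ and }\tau(z')=c'.$$
By Lemma 3.2, if $Y\models\mathrm{dep}(\vec a;b)$, then $z=z'$ and so $c=c'$. If $Y\models\mathrm{step}_j$, then $z'=z+u_j$ and so $(c,c')\in H_j$. Hence (T2) and (T3) hold. ∎

**Lemma 3.4.** *If $\Phi\notin\mathbf{KP}$, then there is a tiling.*

*Proof.* Let $x\supseteq\mathbf{KP}$ be a prime theory that contains $\eta$ and omits the consequent of $\Phi$. By Lemma 2.2(b) and (2), $T(x)=2^N$. So $x|Y$ is defined for every nonempty team $Y$. By Lemmas 2.3(a) and 2.2(b),

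> $(\ast)$ $x|Y$ is a prime theory that contains $\eta$, and an inquisitive formula in the variables $N$ belongs to $x|Y$ iff $Y$ satisfies it.

Say that a code $X$ *has colour* $c$ if $t_c\in x|X$. Every code satisfies the antecedent of (T1). So by $(\ast)$ every code has at least one colour.

Suppose that $X(0,\mu,z)$ has colour $c$ and $X(1,\mu',z')$ has colour $c'$, and let $Y$ be their union. Lemma 2.3(b), applied with $\alpha=s$ and with $\alpha=\neg s$, gives $\mathrm{col}_{c,c'}\in x|Y$. By Lemma 3.2(a) and $(\ast)$, $\mathrm{gap}(s,\vec a)\notin x|Y$. Using (T2), (T3) and $(\ast)$, we obtain
$$Y\models\mathrm{dep}(\vec a;b)\ \Longrightarrow\ c=c',\qquad\quad Y\models\mathrm{step}_j\ \Longrightarrow\ (c,c')\in H_j.\tag{4}$$

Fix a cell $z$. By the first implication in (4) and Lemma 3.2(b), every colour of a code of $z$ on side $0$ equals every colour of a code of $z$ on side $1$. Since each code has a colour, all codes of $z$ have one and the same colour. Call it $\tau(z)$.

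Given $z$ and $j$, let $i$ be the carry position of $z_j$, and take $\mu=\mu'=(j,i)$ and $z'=z+u_j$. By Lemma 3.2(c) and the second implication in (4), $(\tau(z),\tau(z+u_j))\in H_j$. Finally, (T4) and $(\ast)$ show that $X(0,(0,0),(l,0))$ has colour $c_l$, so $\tau(l,0)=c_l$. Thus $\tau$ is a tiling. ∎

*Proof of the lower bound in Theorem 3.1.* The graph of distinct subformulas of $\Phi$ can be constructed in polynomial time, and hence so can $\Phi^\flat$. By Lemmas 1.3, 3.3 and 3.4, $\Phi^\flat\in\mathbf{KP}$ if there is no tiling, and $\Phi^\flat\notin\mathbf{ML}$ if there is one. So for $\mathbf{KP}\subseteq\mathsf L\subseteq\mathbf{ML}$, we have $\Phi^\flat\in\mathsf L$ iff there is no tiling. ∎

### 3.2 ND

The proof of Lemma 3.4 relies on the restrictions $x|X$, which need not be prime in $\mathbf{ND}$. Lemma 2.2 and abbreviations are still available, and they suffice for an optimal lower bound.

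**Theorem 3.5.** $\mathbf{ND}$ *is AEXP(poly)-complete. Every set of formulas $\mathsf L$ with $\mathbf{ND}\subseteq\mathsf L\subseteq\mathbf{ML}$ is AEXP(poly)-hard.*

*Proof of the upper bound.* By Theorem 2.9, it suffices to guess a pair $(\Gamma,X)$ with $\phi\notin\Gamma$ and test whether it is good. An alternating machine does this by following Definition 2.8, with teams written as bit vectors of length $2^n$. Between two consecutive tests for goodness it uses exponential time and a bounded number of alternations. The recursion has depth at most $m+1$. So the complement of $\mathbf{ND}$ is in AEXP(poly), and hence so is $\mathbf{ND}$. ∎

*Proof of the lower bound.* Hannula, Kontinen, Lück and Virtema [10] proved that the truth problem for sentences
$$Q_1f_1\dots Q_kf_k\ \forall\vec p\ \ \alpha\big(\vec p,f_1(\vec p_1),\dots,f_k(\vec p_k)\big)\tag{5}$$
is AEXP(poly)-complete. Here $Q_j\in\{\exists,\forall\}$, each $f_j$ ranges over Boolean functions, $\vec p_j$ is a sublist of $\vec p$, and $\alpha(\vec p,q_1,\dots,q_k)$ is a propositional formula.

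Let $N$ consist of $\vec p$ and $q_1,\dots,q_k$. For $0\le j\le k$ and functions $f_1,\dots,f_j$, let $X(f_1,\dots,f_j)$ be the team of all assignments that satisfy $q_l=f_l(\vec p_l)$ for all $l\leq j$. Put
$$\gamma_j:=\mathrm{gap}(\vec p,q_{j+1},\dots,q_k),\qquad\delta_j:=\mathrm{dep}(\vec p_j;q_j)\quad(\text{the latter for }j\geq1).$$

The team $X(f_1,\dots,f_j)$ has exactly one member for each choice of values for $\vec p,q_{j+1},\dots,q_k$. By (2), it refutes $\gamma_j$, while all its proper subteams satisfy $\gamma_j$. This has two consequences.

(i) $X(f_1,\dots,f_j)\models\psi\to\gamma_j$ iff $X(f_1,\dots,f_j)\not\models\psi$.

(ii) The subteams of $X(f_1,\dots,f_{j-1})$ that satisfy $\delta_j$ and refute $\gamma_j$ are exactly the teams $X(f_1,\dots,f_{j-1},f_j)$, where $f_j$ is arbitrary.

For (ii), note that a subteam satisfying $\delta_j$ is contained in some $X(f_1,\dots,f_j)$, and it must equal this team if it refutes $\gamma_j$.

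Define inquisitive formulas by $\psi_k:=\neg\neg\alpha$ and
$$\psi_{j-1}:=\begin{cases}\delta_j\to(\psi_j\vee\gamma_j)&\text{if }Q_j=\forall,\\ \big((\delta_j\wedge\psi_j)\to\gamma_j\big)\to\gamma_{j-1}&\text{if }Q_j=\exists.\end{cases}$$
By (i), (ii) and downward induction on $j$, the team $X(f_1,\dots,f_j)$ satisfies $\psi_j$ iff the part of (5) after the first $j$ quantifiers is true of $f_1,\dots,f_j$. In particular, (5) is true iff $2^N\models\psi_0$.

If $2^N\models\psi_0$, then all teams satisfy $\psi_0$. By Lemma 2.2(b), $\psi_0$ then belongs to every prime theory containing $\mathbf{ND}$, and so $\psi_0\in\mathbf{ND}$. If $2^N\not\models\psi_0$, then the standard valuation shows that $\psi_0\notin\mathbf{ML}$. Since $\psi_0$ has polynomially many distinct subformulas, Lemma 1.3 completes the reduction. ∎

### 3.3 Applications

Maksimova [13] proved that every intermediate logic that contains $\mathbf{ND}$ and has the disjunction property is contained in $\mathbf{ML}$. Theorems 3.1 and 3.5 therefore strengthen Chagrov's theorem for these logics.

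**Corollary 3.6.** *Let $\mathsf L$ be an intermediate logic with the disjunction property. If $\mathsf L\supseteq\mathbf{ND}$, then $\mathsf L$ is AEXP(poly)-hard. If $\mathsf L\supseteq\mathbf{KP}$, then $\mathsf L$ is coN2EXPTIME-hard.*

Next, we show that the high complexity requires unboundedly many variables.

**Corollary 3.7.** *For each fixed $n$, the $n$-variable fragments of $\mathbf{KP}$ and $\mathbf{ND}$ are in PSPACE. There is no polynomial-time reduction of $\mathbf{KP}$ to any of these fragments, to $\mathbf{IPC}$, or to $\mathbf{InqL}$.*

*Proof.* For fixed $n$, tables have polynomial size. By (3), a certificate can be guessed and checked depth first in polynomial space, and Savitch's theorem applies. For $\mathbf{ND}$, the alternating machine of Theorem 3.5 runs in polynomial time. The last claim holds because $\mathbf{KP}$ is EXPSPACE-hard, while all the proposed targets are in PSPACE. ∎

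Our result also limits what any axiomatization of $\mathbf{KP}$ can achieve.

**Corollary 3.8.** *For every sound and complete proof system for $\mathbf{KP}$ whose proofs can be checked in polynomial time, there is an $\varepsilon>0$ such that infinitely many theorems $\phi$ have no proof shorter than $2^{2^{|\phi|^\varepsilon}}$.*

*Proof.* Suppose not. Every problem in coN2EXPTIME reduces to $\mathbf{KP}$ with output length at most $n^c$, for some $c$ and all large $n$. Guessing a proof, with $\varepsilon=1/(2c)$, puts the problem in $\mathrm{NTIME}(2^{2^n})$. Thus $\mathrm{coN2EXPTIME}\subseteq\mathrm{NTIME}(2^{2^n})\subseteq\mathrm{N2EXPTIME}$. Taking complements, all three classes coincide. This contradicts the nondeterministic time hierarchy theorem [15]. ∎

We now return to modal dependence logics. Let $\mathbf{IKP}$ be the substitution-closed extension of $\mathbf{IK}$ by the axiom of $\mathbf{KP}$ and the axioms
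$$\Box(p\vee q)\to\Box p\vee\Box q,\qquad\neg\Box\neg p\to\Diamond\neg\neg p .$$
These are the principles used in [20, Section 3.1] to describe modal intuitionistic dependence logic, apart from the double negation law. They are valid on the frames of the powerset models defined there.

**Corollary 3.9.** *Every set of modal formulas that contains $\mathbf{KP}$ and is valid on the frames of all finite powerset models is coN2EXPTIME-hard. In particular, this holds for $\mathbf{IKP}$.*

*Proof.* The modality-free part of such a set lies between $\mathbf{KP}$ and $\mathbf{ML}$. ∎

Without implication, closure under substitution is much cheaper. The formulas of $\mathbf{MD}^\vee$ [20] are built from classical modal formulas and dependence atoms by $\wedge,\vee,\otimes,\Box,\Diamond$. They are evaluated on sets $X$ of worlds of a Kripke model $(W,R,V)$, where:

- $X$ satisfies $\phi\otimes\psi$ iff it is the union of a team satisfying $\phi$ and a team satisfying $\psi$;
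- $X$ satisfies $\Box\phi$ iff $R(X)$ satisfies $\phi$;
- $X$ satisfies $\Diamond\phi$ iff some $Y\subseteq R(X)$ that contains a successor of each member of $X$ satisfies $\phi$.

These formulas are downward closed and hold on the empty team. Entailment between them is decidable, by the normal form of [20, Section 2.2]; see [9] for complexity bounds.

A *schema* is built from $\mathbf{MD}^\vee$-formulas and schematic letters $P,Q,\dots$ by the same five operators. A schema $\phi$ *schematically entails* a schema $\psi$ if $\sigma\phi\models\sigma\psi$ for every substitution $\sigma$ of $\mathbf{MD}^\vee$-formulas for the letters.

**Proposition 3.10.** *Schematic entailment reduces in polynomial time to ordinary entailment in $\mathbf{MD}^\vee$, and is therefore decidable.*

*Proof.* Let $k=|\phi|$, and put $\sigma^*(P):=q_{P,1}\vee\dots\vee q_{P,k}$, with new variables $q_{P,i}$. We show that $\sigma^*\phi\models\sigma^*\psi$ implies $\sigma\phi\models\sigma\psi$ for every $\sigma$. After renaming, we may assume that the new variables do not occur in $\sigma\phi$ or $\sigma\psi$.

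Let $X$ satisfy $\sigma\phi$ in some model. Unfolding the semantic clauses assigns to the $i$-th occurrence of $P$ in $\phi$ a team $Y_{P,i}$ that satisfies $\sigma(P)$. We take $Y_{P,i}=\emptyset$ if there is no such occurrence, or if it lies in a disjunct that was not chosen. Redefine $V(q_{P,i}):=Y_{P,i}$. The same choices of teams show that $X$ satisfies $\sigma^*\phi$, and hence $\sigma^*\psi$.

In this model, a team that satisfies $\sigma^*(P)$ is contained in some $Y_{P,i}$, and so it satisfies $\sigma(P)$. All five operators are monotone. Therefore $X$ satisfies $\sigma\psi$. ∎

The same proof works without modalities. Almeida and Knudstorp [1] suggest adapting their undecidability proof to propositional dependence logic. The proposition shows that this cannot succeed as long as schematic letters occur only under the monotone connectives.

## 4 Concluding remarks

We have determined the complexity of $\mathbf{KP}$ and $\mathbf{ND}$ by giving both logics a team semantics. The proofs also indicate why logics with the same negative variant differ so much. In $\mathbf{InqL}$, a variable describes single assignments, and small teams suffice for refutations. In $\mathbf{ND}$, a variable can abbreviate a formula, which makes exponentially large teams necessary. In $\mathbf{KP}$, a variable can express an arbitrary downward closed property of such teams, which adds a second exponential. In $\mathbf{ML}$, endpoints that agree on all variables can no longer be identified, as they are in Definition 2.4, and by [1, 14] no computable bound on the size of countermodels remains.

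For the modal logic $\mathbf{IKP}$ we have proved only a lower bound. Our upper bound uses that finitely many variables yield finitely many negated formulas up to equivalence, and this fails in the modal language. We leave open whether $\mathbf{IKP}$ is decidable, and whether it is complete for a modal analogue of team trees.
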